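\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}_\mu}

\begin{document}
\title{\large\bf A short proof of the $W$-entropy formula for the\\
time dependent Witten Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{115mm}
{\bf Abstract}. We give a short, self-contained proof of the $W$-entropy
formula of S.~Li and X.-D.~Li on compact manifolds with time dependent metrics
and potentials. The Fisher information is a maximum, over vector fields, of
integrals that are linear in the solution of the heat equation. We hold the
maximizing field fixed and differentiate the linear integral. This produces the
whole integrand at once, in the form to which Bochner's formula applies. Neither
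the second order entropy dissipation formula nor an evolution equation for the
logarithm of the solution is needed. We also recover the monotonicity of the
optimal logarithmic Sobolev constant and the formula for $K$-super Ricci flows.
\end{minipage}
\end{center}

\section{Introduction}

Let $M$ be a compact $n$-dimensional manifold without boundary. A metric $g$ and
a potential $\phi$ on $M$ determine the measure $d\mu=e^{-\phi}dv$, the Witten
Laplacian $L=\Delta-\nabla\phi\cdot\nabla$ and, for each real $m>n$, the
Bakry--Emery Ricci curvature
\[
Ric_{m,n}(L)=Ric+\nabla^2\phi-\frac{\nabla\phi\otimes\nabla\phi}{m-n}.
\]
We also allow $m=n$ when $\nabla\phi=0$. In that case every term with denominator
$m-n$ is to be omitted.

The $W$-entropy was introduced by Perelman \cite{P} for the Ricci flow. Ni
\cite{Ni} found its counterpart for the heat equation of a fixed metric, and
X.-D.~Li \cite{Li12} treated the Witten Laplacian. S.~Li and X.-D.~Li \cite{LL15}
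then let the metric and the potential vary in time. Their proof starts from the
second derivative of the Boltzmann--Shannon entropy, which they obtain by adding
the variation of the metric to the dissipation formula of Bakry and Emery
\cite{BE}; see also \cite{GPT}. The later treatments \cite{LL20,Li25} put the
dissipation formula first as well. A second method, used for static spaces in
\cite{Ni,Br}, follows the evolution of Perelman's pointwise integrand. Arguments
based on Wasserstein contraction \cite{KL} or on gradient estimates \cite{FH}
give monotonicity in related settings, rather than the exact derivative.

Our aim is a more direct proof of the main theorem of \cite{LL15}, which reads as
follows.\footnote{This is Theorem 1.2 in the arXiv version of \cite{LL15}, whose
numbering we use. It is written there in terms of $\nabla\log u=-\nabla f$. Its
integral expression for $W_m$ lacks the term $-\frac m2\log(4\pi t)$, which is
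present in Section 4 of that paper and in (\ref{W}) below.}

\begin{theorem}\label{main} {\rm(\cite{LL15})} Let $g(t)$ and $\phi(t)$,
$t\in[0,T]$, be smooth families of metrics and potentials on $M$ such that
\begin{equation}\label{conj}
\partial_t\phi=\tfrac12{\rm Tr}(\partial_tg).
\end{equation}
Let $u=(4\pi t)^{-m/2}e^{-f}$ be a positive solution of $\partial_tu=Lu$ whose
initial value has integral $1$ with respect to $\mu$. Set
\[
H_m(u,t)=-\int_Mu\log u\,d\mu-\frac m2\bigl(1+\log(4\pi t)\bigr),\qquad
W_m(u,t)=\frac d{dt}\bigl(tH_m(u,t)\bigr).
\]
Then, for $t\in(0,T]$,
\begin{equation}\label{W}
W_m(u,t)=\int_M\bigl(t|\nabla f|^2+f-m\bigr)u\,d\mu,
\end{equation}
and
\begin{align}
\frac d{dt}W_m(u,t)=-2t\int_M\Big[&\Big|\nabla^2f-\frac g{2t}\Big|^2
+\frac1{m-n}\Big(\nabla\phi\cdot\nabla f+\frac{m-n}{2t}\Big)^2\notag\\
&+\Big(\frac12\partial_tg+Ric_{m,n}(L)\Big)(\nabla f,\nabla f)\Big]u\,d\mu.
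\label{dW}
\end{align}
In particular, $W_m(u,t)$ is non-increasing on $(0,T]$ whenever
\begin{equation}\label{super}
\tfrac12\partial_tg+Ric_{m,n}(L)\geq0.
\end{equation}
\end{theorem}

Formula (\ref{W}) defines $W_m(w,t)$ for every smooth positive probability
density $w$. As in \cite{LL15}, the theorem has the following application.

\begin{corollary}\label{lsi} {\rm(\cite{LL15})} Under (\ref{conj}) and
(\ref{super}), the optimal logarithmic Sobolev constant
$\lambda(t)=\inf_wW_m(w,t)$ is non-increasing on $(0,T]$.
\end{corollary}

The proof of Theorem \ref{main} rests on the identity
\begin{equation}\label{max}
4t^2\frac d{dt}H_m(u,t)=\max_Z\int_M\bigl(4t\dv Z-|Z|^2_{g(t)}-2mt\bigr)u\,d\mu,
\end{equation}
where $Z$ ranges over smooth vector fields and $\dv$ is the divergence with
respect to $\mu$. The left side has derivative $4t\,dW_m/dt$. The right side can
be differentiated with the maximizer held fixed. The integral is then linear in
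$u$, and by (\ref{conj}) the function $\dv Z$ does not depend on time.

\begin{remark}{\rm The ingredients are classical. Formula (\ref{max}) is a
rescaling of the dual description of the Fisher information, which underlies the
Cram\'er--Rao inequality and Huber's definition \cite{Hu}. Holding a maximizer
fixed is the envelope principle; see \cite{Da}. At the maximizer, the first two
terms of the integrand form a multiple of $2Lf-|\nabla f|^2$, the weighted
version of the quantity whose evolution is computed by Ni \cite{Ni}, following
Perelman. A functional similar to the left side of (\ref{max}) appears in
\cite{Ji}. Our contribution is the observation that, with these ideas combined,
$f$ need not be differentiated in time. We have not found this argument in the
literature. Remark \ref{compare} compares it with the shortest earlier proof
known to us.}
\end{remark}

Section 2 contains the two facts of Riemannian calculus that we use. Theorem
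\ref{main} and Corollary \ref{lsi} are proved in Section 3. Section 4 treats
$K$-super Ricci flows.

\section{Integration by parts and Bochner's formula}

In local coordinates $d\mu=\rho\,dx$ with $\rho=e^{-\phi}\sqrt{\det g}$, and
(\ref{conj}) says that $\partial_t\rho=0$. So both $\mu$ and the operator
\[
\dv Y=\rho^{-1}\partial_i(\rho Y^i)=\nabla_iY^i-Y(\phi)
\]
are independent of $t$. We have $L=\dv\nabla$ and
$\int_Mh\dv Y\,d\mu=-\int_MY(h)\,d\mu$. Since $\nabla u=-u\nabla f$ and
$\partial_tu=\dv\nabla u$, every vector field $Y$ and function $h$ satisfy
\begin{align}
\int_M(\dv Y)\,u\,d\mu&=\int_M(Y\cdot\nabla f)\,u\,d\mu,\label{ibp1}\\
\int_Mh\,\partial_tu\,d\mu&=\int_M(\nabla h\cdot\nabla f)\,u\,d\mu
=\int_M(Lh)\,u\,d\mu.\label{ibp2}
\end{align}

The second fact is the weighted Bochner formula \cite{BE}, with its squares
completed as in \cite{Li12,LL15}. It is pointwise and concerns a single metric.

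\begin{lemma}\label{bochner} For a gradient field $Z$ and a number $c$, put
\[
B_c(Z)=\tfrac12L|Z|^2-Z(\dv Z)-2c\dv Z+mc^2.
\]
Then
\[
B_c(Z)=|\nabla Z-cg|^2+\frac{\bigl(Z(\phi)+(m-n)c\bigr)^2}{m-n}
+Ric_{m,n}(L)(Z,Z).
\]
\end{lemma}
{\it Proof}. As $\nabla Z$ is symmetric, $\frac12\nabla|Z|^2=\nabla_ZZ$. Hence
\begin{align*}
\tfrac12L|Z|^2-Z(\dv Z)
&=\nabla_i(Z^j\nabla_jZ^i)-Z^j\nabla_j\nabla_iZ^i+Z(Z\phi)-(\nabla_ZZ)\phi\\
&=|\nabla Z|^2+(Ric+\nabla^2\phi)(Z,Z).
\end{align*}
Now add $-2c\bigl(\nabla_iZ^i-Z(\phi)\bigr)+nc^2+(m-n)c^2$ to both sides.
\hfill$\square$

\section{Proofs of Theorem \ref{main} and Corollary \ref{lsi}}

\noindent{\bf Proof of Theorem \ref{main}}. A prime denotes $d/dt$. Taking $h=1$
and $h=-1-\log u$ in (\ref{ibp2}) shows that $\int_Mu\,d\mu=1$ at all times and
that
\[
H_m'=\int_M|\nabla f|^2u\,d\mu-\frac m{2t}.
\]
Since $W_m=H_m+tH_m'$, this gives (\ref{W}). We also have $(t^2H_m')'=tW_m'$.

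Fix $\tau\in(0,T]$, and let $Z$ be the time independent vector field
$2\tau\nabla_{g(\tau)}f(\tau)$. Expanding the last square below and using
(\ref{ibp1}), we see that for every $t$
\begin{equation}\label{key}
4t^2H_m'=\int_M\bigl(4t\dv Z-|Z|^2_{g(t)}-2mt\bigr)u\,d\mu
+\int_M|2t\nabla f-Z|^2_{g(t)}\,u\,d\mu.
\end{equation}
The field $2t\nabla f-Z$ is smooth in $t$ and vanishes at $t=\tau$, so the last
integral is $O((t-\tau)^2)$. Differentiating (\ref{key}) at $t=\tau$ therefore
gives
\begin{align}
4\tau W_m'
&=\int_M\bigl(4\dv Z-\partial_tg(Z,Z)-2m\bigr)u\,d\mu
+\int_M\bigl(4\tau\dv Z-|Z|^2\bigr)\partial_tu\,d\mu\notag\\
&=\int_M\bigl(4\dv Z-\partial_tg(Z,Z)-2m+2Z(\dv Z)-L|Z|^2\bigr)u\,d\mu\notag\\
&=-2\int_M\bigl(B_1(Z)+\tfrac12\partial_tg(Z,Z)\bigr)u\,d\mu.\label{final}
\end{align}
The second line uses the first form of (\ref{ibp2}) for $h=4\tau\dv Z$, and its
second form for $h=|Z|^2$. Apply Lemma \ref{bochner} with the metric $g(\tau)$ and
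substitute $Z=2\tau\nabla f$. The result is (\ref{dW}) at time $\tau$. Under
(\ref{super}), each term in the bracket of (\ref{dW}) is non-negative.
\hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{lsi}}. Let $0<s<t\leq T$, and let $w$ be a
smooth positive probability density. The linear parabolic equation
$\partial_tu=Lu$ has a smooth positive solution on $[s,T]$ with $u(s)=w$. The
proof above is local in time, so it applies to this solution. Thus
$\lambda(t)\leq W_m(u(t),t)\leq W_m(w,s)$, and we take the infimum over $w$.
\hfill$\square$

\medskip

Theorem 1.3 of \cite{LL15} also states that the infimum is attained. That is a
fixed-time statement, going back to Rothaus \cite{Ro}, which we neither use nor
reprove.

\begin{remark}\label{compare}{\rm The shortest earlier proof known to us is the
one through the dissipation formula. Written out in full, it has three stages:
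\begin{enumerate}
\item[(i)] differentiate the nonlinear quantity $|\nabla u|^2/u$ with the metric
fixed, and reduce its integral to Bochner's formula (this stage is quoted from
\cite{BE,Li12} in \cite{LL15});
\item[(ii)] add the variation of the inverse metric, to obtain $H_m''$;
\item[(iii)] form $tH_m''+2H_m'$, and integrate by parts again to create the cross
terms of the two squares.
\end{enumerate}
Here one expanded square, (\ref{key}), and one use of the product rule,
(\ref{final}), replace these stages. Apart from $u$ itself, only the factor $t$
and the metric in $|Z|^2_{g(t)}$ are differentiated. The first supplies the terms
$-2\dv Z+m$ that complete the squares, and the second supplies $\partial_tg$.
Integration by parts and Bochner's formula are common to both proofs.}
\end{remark}

\begin{remark}{\rm Identity (\ref{key}) holds for any vector field $Z$, which
proves (\ref{max}). The Euclidean model explains its normalization. For the heat
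kernel of $\mathbb R^n$ with $m=n$, the maximizer $2t\nabla f$ is the position
vector $x$, so it really is independent of time. In general, the two squares in
$B_1(Z)$ measure how far $Z$ is from satisfying the equations $\nabla Z=g$ and
$\dv Z=m$ of a position vector in dimension $m$.}
\end{remark}

\section{The $W$-entropy formula on $K$-super Ricci flows}

The same computation contains Theorem 6.6 of \cite{LL15}. The correction term in
that theorem comes from the work of J.~Li and X.~Xu \cite{LX}.

\begin{theorem} {\rm(\cite{LL15})} In the setting of Theorem \ref{main}, let
$K\in\mathbb R$ and
\[
W_{m,K}(u,t)=W_m(u,t)-mKt-\frac m4K^2t^2,\qquad a=\frac{1+Kt}{2t}.
\]
Then
\begin{align*}
\frac d{dt}W_{m,K}(u,t)=-2t\int_M\Big[&|\nabla^2f-ag|^2
+\frac{\bigl(\nabla\phi\cdot\nabla f+(m-n)a\bigr)^2}{m-n}\\
&+\Big(\frac12\partial_tg+Ric_{m,n}(L)+Kg\Big)(\nabla f,\nabla f)\Big]u\,d\mu.
\end{align*}
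In particular, $W_{m,K}(u,t)$ is non-increasing whenever
$\frac12\partial_tg+Ric_{m,n}(L)\geq-Kg$.
\end{theorem}
{\it Proof}. Keep $\tau$ and $Z$ as in Section 3, and put $c=1+K\tau$. At time
$\tau$, the definition of $W_{m,K}$ and (\ref{ibp1}) give
\[
4\tau(W_{m,K}'-W_m')=-2m(c^2-1),\qquad
2(c-1)\int_M(\dv Z)u\,d\mu=K\int_M|Z|^2u\,d\mu.
\]
Hence (\ref{final}) becomes
\[
4\tau W_{m,K}'=-2\int_M\bigl(B_c(Z)+K|Z|^2+\tfrac12\partial_tg(Z,Z)\bigr)u\,d\mu,
\]
and Lemma \ref{bochner} finishes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry, M. Emery, Diffusions hypercontractives, S\'eminaire de
Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Br} C. Brena, Perelman's entropy and heat kernel bounds on RCD spaces,
arXiv:2503.03017.

\bibitem{Da} J. M. Danskin, The theory of max-min, with applications, SIAM J.
Appl. Math. 14 (1966), 641--664.

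\bibitem{FH} M. Flaim, E. Hupp, On a parabolic curvature lower bound generalizing
Ricci flows, arXiv:2507.05032.

\bibitem{GPT} H. Guo, R. Philipowski, A. Thalmaier, An entropy formula for the
heat equation on manifolds with time-dependent metric, application to ancient
solutions, Potential Anal. 42 (2015), 483--497.

\bibitem{Hu} P. J. Huber, Robust estimation of a location parameter, Ann. Math.
Statist. 35 (1964), 73--101.

\bibitem{Ji} Y. Ji, Remarks on entropy formulae for linear heat equation,
arXiv:1705.00765.

\bibitem{KL} K. Kuwada, X.-D. Li, Monotonicity and rigidity of the $W$-entropy on
RCD$(0,N)$ spaces, arXiv:1811.07228.

\bibitem{LX} J. Li, X. Xu, Differential Harnack inequalities on Riemannian
manifolds I: linear heat equation, arXiv:0901.3849.

\bibitem{LL15} S. Li, X.-D. Li, The $W$-entropy formula for the Witten Laplacian
on manifolds with time dependent metrics and potentials, Pacific J. Math. 278
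(2015), 173--199; arXiv:1303.6019.

\bibitem{LL20} S. Li, X.-D. Li, On the Shannon entropy power on Riemannian
manifolds and Ricci flow, arXiv:2001.00410.

\bibitem{Li12} X.-D. Li, Perelman's entropy formula for the Witten Laplacian on
Riemannian manifolds via Bakry--Emery Ricci curvature, Math. Ann. 353 (2012),
403--437.

\bibitem{Li25} X.-D. Li, On Perelman's $W$-entropy and Shannon entropy power for
super Ricci flows on metric measure spaces, arXiv:2505.03202.

\bibitem{Ni} L. Ni, The entropy formula for linear heat equation, J. Geom. Anal.
14 (2004), 87--100; arXiv:math/0306147.

\bibitem{P} G. Perelman, The entropy formula for the Ricci flow and its geometric
applications, arXiv:math/0211159.

\bibitem{Ro} O. S. Rothaus, Logarithmic Sobolev inequalities and the spectrum of
Schr\"odinger operators, J. Funct. Anal. 42 (1981), 110--120.

\end{thebibliography}
\end{document}
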